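# A self-bound boson-fermion quantum ball from the many-body Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a three-dimensional boson-fermion mixture with a weak inter-species attraction and a fixed short-range three-boson repulsion binds itself without a trap. Such a quantum ball had been predicted from density functionals. Here it is derived from the many-body Hamiltonian, with the exact Pauli principle. The weak boson-boson interaction may have either sign. We obtain a lower bound on the energy for all atom numbers and an asymptotically matching upper bound for large systems. For repulsive bosons this gives the sharp binding threshold $|a_{12}|\propto(a_1K_3)^{1/5}$, including its constant; below it no number of atoms has negative energy. Above it there are true bound states, whose binding energy per boson and densities we find in closed form. We also show that, in the mean-field model, the Lee-Huang-Yang correction alone does not stop collapse.

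*Keywords:* boson-fermion mixture, quantum droplet, three-body interaction, many-body bound state

## I. Introduction

In one dimension an attractive condensate can hold itself together as a bright soliton. In three dimensions the same attraction leads to collapse, unless a repulsion takes over at high density. Bulgac [1] proposed three-body forces for this role, and Petrov [2] the Lee-Huang-Yang (LHY) correction. Experiments have since produced binary bosonic droplets [3] and a Fermi gas trapped by a condensate [4].

For boson-fermion mixtures, Adhikari [5] found a self-bound quantum ball in Gaussian and numerical solutions of a mean-field model with three-boson and LHY terms. Rakshit *et al.* [6] obtained droplets from the second-order boson-fermion energy. Other studies treat spin-orbit coupling [7], fermion pairing [8], nonzero temperature [9] and resonant interactions [10]. Each rests on a truncated energy functional or a variational ansatz. The truncation matters: the threshold densities tabulated in [6] correspond to $k_F|a_{12}|\approx0.4$–$0.5$, where $k_F$ is the Fermi momentum and $a_{12}$ the boson-fermion scattering length. On the rigorous side, the energy of a dilute, purely repulsive Bose gas with three-body forces is known [11,12]. We know of no derivation of a self-bound boson-fermion liquid from the Schrödinger equation in three dimensions.

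We give such a derivation for the mechanism of [5]. The ranges of the forces are fixed, and no coupling is scaled with the atom number. The main difficulty is the lower bound, which must control an attraction in arbitrarily correlated states and retain the exact Thomas-Fermi constant. We divide space into cubes that depend on the positions of the atoms. In each cube a small part of the *boson* kinetic energy replaces the attraction by its mean. The *fermion* kinetic energy pays for the division.

The Hamiltonian and the bulk energy are defined in Sec. II. The results are stated and proved in Sec. III, and Sec. IV discusses their scope.

## II. Analytic model for the many-body quantum ball

Take $N_1$ bosons of mass $m_1$ at positions $x_i$, and $N_2$ fermions of mass $m_2$ with $\nu$ spin states at positions $y_j$. Put $\hbar=m_1=1$ and $w=m_1/m_2$. The Hamiltonian is

$$H=T_B+T_F+\sum_{i<j<k}W(x_i,x_j,x_k)+a\sum_{i\ne j}U(x_i-x_j)-G\sum_{i,j}V(x_i-y_j),\tag{1}$$

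with $T_B=-\frac12\sum\Delta_{x_i}$, $T_F=-\frac w2\sum\Delta_{y_j}$ and $G>0$.

The potentials $U,V,W$ are fixed, bounded and nonnegative. They vanish when two of the atoms involved are more than $R$ apart. The functions $U,V$ are even, with $\int U=\int V=1$. The function $W$ is symmetric and translation invariant, and $W\ge W_0>0$ when all three distances are at most $r_0$. We write $a_\pm=\max(\pm a,0)$. For small couplings the Born approximation gives $a\simeq2\pi a_1$ and $G\simeq2\pi(1+w)|a_{12}|$, where $a_1$ is the boson-boson scattering length.

The three-boson force need not be weak. With $z=(x_2-x_1,x_3-x_1)\in\mathbb R^6$, define its scattering energy [11] by $K_3=\inf q(\varphi)$, where

$$q(\varphi)=\int\Big[\tfrac12\big(|\nabla_{z_1}\varphi|^2+|\nabla_{z_2}\varphi|^2+|(\nabla_{z_1}+\nabla_{z_2})\varphi|^2\big)+W\varphi^2\Big]dz\tag{2}$$

and $1-\varphi\in H^1$ has compact support. Hardy's inequality gives $K_3>0$.

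Let $E(N)$, with $N=(N_1,N_2)$, be the bottom of the spectrum of $H$. Moving groups of atoms far apart shows that $E\le0$ and that $E$ is subadditive. Hence $\lim_{s\to\infty}E(sN)/s$ exists and is at most $E(N)$.

We compare $E$ with the energy density

$$e_G(n,f)=an^2+cn^3+\tfrac35Af^{5/3}-Gnf,\qquad c=\frac{K_3}6,\quad A=\frac w2\Big(\frac{6\pi^2}{\nu}\Big)^{2/3},\tag{3}$$

where $n$ and $f$ are the boson and fermion densities. For $\nu=2$ this is the model of [5] without gradient and LHY terms. Allowing finitely many uniform phases of volumes $v_\alpha$, define the bulk energy

$$\mathcal E_G(N)=\inf\Big\{\sum v_\alpha e_G(n_\alpha,f_\alpha):\ \sum v_\alpha n_\alpha\le N_1,\ \sum v_\alpha f_\alpha\le N_2\Big\}.\tag{4}$$

It is nonpositive and nonincreasing in $G$. The choice $f=0$, $n=a_-/2c$ gives

$$a_-^2N_1\le4c\,|\mathcal E_G(N)|.\tag{5}$$

At fixed $n$, the minimum of (3) is at $f=(Gn/A)^{3/2}$ and equals

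$$an^2-\beta n^{5/2}+cn^3,\qquad\beta=\tfrac25A^{-3/2}G^{5/2}.\tag{6}$$

Put $x=c\sqrt n/\beta$ and $\lambda=4ac/\beta^2=25A^3ca/G^5$. The energy per boson is then $(\beta^4/c^3)(\lambda x^2/4-x^3+x^4)$, which takes negative values exactly when $\lambda<1$. In that case $e_G/n$ has a unique global minimum $-\varepsilon_*$, attained at $(n_*,f_*)$:

$$\varepsilon_*=\frac{\beta^4}{c^3}x_*^3\Big(x_*-\frac12\Big),\quad n_*=\frac{\beta^2x_*^2}{c^2},\quad f_*=\Big(\frac{Gn_*}A\Big)^{3/2},\quad x_*=\frac{3+\sqrt{9-8\lambda}}8.\tag{7}$$

## III. Analytic Results

**Theorem.** *Fix $U,V,W,w,\nu$. For every $\delta\in(0,1)$ there is $g_0>0$ such that, for $|a|\le g_0$, $0<G\le g_0$ and all $N$,*

$$E(N)\ge(1+\delta)\,\mathcal E_{(1+\delta)G}(N),\qquad\lim_{s\to\infty}\frac{E(sN)}s\le(1-\delta)\,\mathcal E_{(1-\delta)G}(N).\tag{8}$$

The number $g_0$ does not depend on $N$, and there is no additive error. The theorem can therefore exclude binding as well as establish it.

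**Corollary 1 (threshold).** *For $a>0$ let $G_*(a)$ be the largest $G$ for which $H\ge0$ for all atom numbers. Then $G_*(a)=(1+o(1))(25A^3ca)^{1/5}$ as $a\to0$. In physical units,*

$$|a_{12}|_c\simeq\frac1{1+w}\left(\frac{75\,w^3}{64\,\nu^2}\,\frac{m_1K_3a_1}{\hbar}\right)^{1/5}.\tag{9}$$

*For $a=0$, every $G>0$ binds sufficiently many atoms.*

**Corollary 2 (the ball).** *Let $G\to0$ with $\lambda<1$ fixed, of either sign.*

1. *The supremum of $-E(N)/N_1$ over all $N$ is $(1+o(1))\varepsilon_*$. Large systems reach this value whenever $N_2/N_1\ge f_*/n_*$.*
2. *For suitable $N$, the energy $E(N)=-(1+o(1))\varepsilon_*N_1$ is an isolated eigenvalue in the centre-of-mass frame, strictly below every break-up threshold.*
3. *Fix $\xi>0$. In any state with mean energy $-(1+o(1))\varepsilon_*N_1$, a given boson lies, with probability tending to one, in a cube whose mean densities are within factors $1\pm\xi$ of $n_*$ and $f_*$.*

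For example, at $a=0$,

$$\varepsilon_*=\frac{27\,G^{10}}{10^4A^6c^3},\qquad n_*=\frac{9\,G^5}{100A^3c^2},\qquad\frac{f_*}{n_*}=\frac{3\,G^4}{10A^3c}.$$

In the proofs $\delta$ is small, and fixed multiples of $\delta$ are renamed $\delta$ at the end.

### A. Repulsive bosons in a cube

Let $\mathcal W$ and $\mathcal U$ denote the sums of $W$ and $U$ in (1). Let $B(M,\ell)$ be the lowest energy of $T_B+\mathcal W+a_+\mathcal U$ for $M$ bosons in a cube $Q$ of side $\ell$, with Neumann conditions. Put $n=M/\ell^3$. We need the following finite-volume form of the results of [11,12], and we include a proof.

**Lemma.** *For every $\delta>0$ there are $M_0,n_0,c_0>0$ such that, for small $a_+$, $\ell\ge r_0$ and $M\ge M_0$,*

$$B\ge c_0\ell^3n^3\quad\text{for all }n,\qquad B\ge(1-\delta)\ell^3(a_+n^2+cn^3)\quad\text{for }n\le n_0.\tag{10}$$

*Proof.* First fix the number of bosons $k$ and let $\ell$ be large. The operator is at least $(\delta T_B+a_+\mathcal U)+(1-\delta)(T_B+\mathcal W)$, and we bound the two parts separately. Let $\langle\cdot\rangle$ be the average over $Q^k$. For real $\psi$ with $\langle\psi^2\rangle=1$, write $\psi=\bar\psi+\chi$ with $\bar\psi=\langle\psi\rangle\ge0$. Poincaré's inequality gives $1-\bar\psi^2=\langle\chi^2\rangle\le\ell^2\langle|\nabla\chi|^2\rangle$.

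*Two-body part.* We have

$$\langle\mathcal U\psi^2\rangle\ge(1-\delta)\bar\psi^2\langle\mathcal U\rangle-\delta^{-1}\langle\mathcal U\chi^2\rangle,\qquad\langle\mathcal U\rangle=k(k-1)\ell^{-3}(1-O(1/\ell)).$$

The Sobolev and Poincaré inequalities give $\langle\mathcal U\chi^2\rangle\le C_k\langle|\nabla\chi|^2\rangle$. For small $a_+$, all terms containing $\chi$ are absorbed by $\delta T_B$. Thus

$$\delta T_B+a_+\mathcal U\ge(1-2\delta)a_+k(k-1)\ell^{-3}.$$

*Three-body part.* Let $k\ge3$ and let $\psi$ be the ground state of $T_B+\mathcal W$. A constant trial function bounds its energy by $C\ell^{-6}$. Hence $\langle|\nabla\chi|^2\rangle+\ell^{-2}\langle\chi^2\rangle\le C\ell^{-6}$, and $\bar\psi\to1$. Extend $\chi$ by reflection in $(x_2,x_3)$, cut it off at scale $\ell$, and apply Hardy's inequality in $\mathbb R^6$. This gives

$$\langle\chi^2/|z|^2\rangle\le C\ell^{-6}.\tag{11}$$

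Fix a large $D$, and let $X$ be the centroid of atoms 1, 2, 3. Let $\Gamma\subset Q^{k-2}$ be the set where $X,x_4,\dots,x_k$ are mutually more than $4D$ apart and $X$ is more than $D$ from $\partial Q$. Then $|\Gamma|=(1-o(1))\ell^{3k-6}$. The region $\{|z|<D\}\times\Gamma$ is disjoint from the corresponding region of any other triple.

Let $\varphi(z)$ be the average of $\psi$ over $\Gamma$, and let $q_D$ be the integral (2) restricted to $|z|<D$. Drop the kinetic energy in the variables of $\Gamma$ and use Jensen's inequality. The energy is then at least $(1-o(1))\binom k3\ell^{-6}q_D(\varphi)$.

By (11), $\int_{|z|<D}(\varphi-\bar\psi)^2|z|^{-2}dz\le C$ for large $\ell$, with $C$ independent of $D$. Choose $0\le\zeta\le1$ equal to 1 on the support of $W$ and to 0 for $|z|\ge D$, with $|\nabla\zeta|\le C/(|z|\ln D)$. The trial function $\bar\psi+\zeta(\varphi-\bar\psi)$ in (2) gives

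$$\bar\psi\sqrt{K_3}\le\sqrt{q_D(\varphi)}+C/\ln D.$$

Letting $\ell\to\infty$ and then $D\to\infty$, we find $T_B+\mathcal W\ge(1-o(1))\,c\,k(k-1)(k-2)\ell^{-6}$.

*Many bosons.* We use the cell method of Lieb and Yngvason [13]. Fix an integer $k_0\ge2/\delta$ and put $k_1=64k_0$. For $M\ge k_0$, divide $Q$ into equal cubes of side $\ell_1$ with mean occupation $\bar k\in[k_0,8k_0]$. If $n\le n_0$ with $n_0$ small, then $\ell_1$ is large. The two bounds above give, for $k\le k_1$,

$$B(k,\ell_1)\ge(1-2\delta)p(k),\qquad p(k)=a_+\ell_1^{-3}(k-2)_+^2+c\,\ell_1^{-6}(k-2)_+^3.$$

Since the potentials are nonnegative, $B$ is superadditive in $k$. For $k>k_1$ it follows that

$$B(k,\ell_1)\ge(1-2\delta)\frac{k\,p(k_1)}{2k_1}\ge(1-2\delta)\,k\,p'(\bar k).$$

The function $p$ is convex and $p(0)=0$. In both cases, therefore, $B(k,\ell_1)\ge(1-2\delta)[p(\bar k)+p'(\bar k)(k-\bar k)]$. Summing over the small cubes gives the second bound in (10), with the factor $(1-2\delta)(1-\delta)^3$.

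It remains to prove the first bound for $n>n_0$. For $n\ge n_1=256/r_0^3$, divide $Q$ into equal cubes of side between $r_0/4$ and $r_0/2$. Their occupations $k$ have mean at least 4, and $\mathcal W\ge\frac16W_0\sum(k-2)_+^3$. Jensen's inequality gives the claim. For $n_0<n<n_1$, take $M_0\ge(k_0+1)n_1/n_0$. Then $B(M,\ell)\ge B(\lfloor n_0\ell^3\rfloor,\ell)\ge\text{const}\cdot\ell^3$, which suffices. ∎

### B. Lower bound

*Step 1: confining the attraction to cells.* As in the sliding method [14], shift a cubic grid of spacing $\rho$ uniformly at random. Choose $\rho\ge r_0$ with $(1-R/\rho)^3\ge1/(1+\delta)$. Two atoms within distance $R$ then share a cell with probability at least $1/(1+\delta)$.

So $H$ is bounded below by an average of Hamiltonians in which the attractive terms are multiplied by $1+\delta$ and act only within cells. It suffices to bound each of these. We decrease $n_0$ so that $n_0<\rho^{-3}$.

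*Step 2: cubes adapted to the configuration.* Take a normalized, compactly supported wave function. Enclose all atoms in a cube of side $L=2^m\rho$ made of cells; we shall let $m\to\infty$. A large $J_0$ and a small $\eta$ will be fixed below, both before $g_0$.

Given a configuration, split a cube containing $M$ bosons and $J$ fermions into eight equal cubes if its side exceeds $\rho$ and

$$J>J_0\quad\text{or}\quad a_-M>\eta.$$

Repeat until no cube can be split, and call the final cubes *leaves*.

Moving atoms within their leaves changes none of the counts used in this construction. Configuration space is therefore a finite disjoint union of *products of cubes*, on each of which the leaves and their occupants are fixed. On such a product the wave function is still antisymmetric in the fermions of each leaf.

No attraction acts between different leaves, and we drop the repulsion between them. Within each leaf we restore the attraction between all pairs. The energy form on each product is then bounded below by the sum of the Neumann ground-state energies of its leaves.

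*Step 3: one leaf.* For a leaf of side $\ell$, put $n=M/\ell^3$, $f=J/\ell^3$ and $\tau=\frac35A\ell^3f^{5/3}$. Weyl's law and scaling give, for every $J\ge0$,

$$T_F\ge(1-\delta)\tau-C_1\ell^{-2},\qquad C_1=C_1(\delta).\tag{12}$$

The attractive energy is $-\mathcal A$, where $\mathcal A=\sum_i\Phi_i(x_i)$ and

$$\Phi_i(x)=(1+\delta)\Big[G\sum_jV(x-y_j)+a_-\sum_{j\ne i}U(x-x_j)\Big].$$

Freeze all variables except $x_i$, and let $\bar\psi$ be the mean of $\psi$ over the leaf. The Poincaré-Sobolev inequality $\|\psi-\bar\psi\|_6\le C\|\nabla\psi\|_2$ has a constant independent of $\ell$. Hence

$$\int\Phi_i|\psi|^2\le(1+\delta)\ell^{-3}\|\Phi_i\|_1\int|\psi|^2+C\delta^{-1}\|\Phi_i\|_{3/2}\int|\nabla\psi|^2.$$

If $\ell>\rho$, the stopping rule gives $\|\Phi_i\|_{3/2}\le C(GJ_0+\eta)$. Choose $\eta$ to be a small multiple of $\delta^2$, and require $g_0J_0\le\eta$. Summing over $i$ gives

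$$\mathcal A\le\delta T_B+(1+\delta)^2\ell^3(Gnf+a_-n^2).\tag{13}$$

If $\ell=\rho$, boundedness of $U$ and $V$ gives (13) with a larger constant $C_2(\delta)$ in place of $(1+\delta)^2$.

Call a leaf *dilute* if $M\ge M_0$ and $n\le n_0$. Such a leaf has $\ell>\rho$, so (13) applies. On every other leaf, Young's inequality gives

$$C_2\ell^3(Gnf+a_-n^2)\le\delta\tau+C_3\ell^3\big(G^{5/2}n^{5/2}+a_-n^2\big).$$

If $M<M_0$, the last term is at most $\ell^{-2}$ for small $g_0$, because $\ell\ge\rho$. If $M\ge M_0$ and $n>n_0$, it is at most $\delta B$ for small $g_0$, by (10). The energy of any leaf is thus at least

$$(1-2\delta)(\tau+B)-(C_1+1)\ell^{-2}-\mathbf 1_{\rm dilute}\,(1+\delta)^2\ell^3(Gnf+a_-n^2).\tag{14}$$

*Step 4: summing the errors.* We adapt the covering argument of [15]. Call a leaf *heavy* if $J>J_0/8$ or $a_-M>\eta/8$.

The leaves that are children of a split cube $P$ contribute at most $32\ell_P^{-2}$ to $\sum\ell^{-2}$. Every split cube contains a split cube $P'$ whose eight children are all leaves, and one of these children is heavy. Moreover $\sum_{P\supseteq P'}\ell_P^{-2}\le\frac43\ell_{P'}^{-2}$. Therefore

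$$\sum_{\rm leaves}\ell^{-2}\le L^{-2}+11\sum_{\rm heavy}\ell^{-2}.$$

If $J>J_0/8$, then $\ell^{-2}\le CJ_0^{-5/3}\tau$. If $a_-M>\eta/8$, then $M\ge M_0$ for small $g_0$, and

$$\ell^{-2}=Mn^{2/3}M^{-5/3}\le(8/\eta)^{5/3}a_-^{1/3}M(n^2+a_-^2),$$

where $Mn^2\le B/c_0$ by (10). Choosing $J_0$ large and then $g_0$ small, we obtain

$$(C_1+1)\sum_{\rm leaves}\ell^{-2}\le\delta\sum_{\rm leaves}(\tau+B)+\delta a_-^2N_1+CL^{-2}.\tag{15}$$

*Step 5: conclusion.* Insert (15) into the sum of (14). The remaining contributions of non-dilute leaves are nonnegative and can be dropped. Put $h=a_+n^2+cn^3+\frac35Af^{5/3}$ and $G'=(1+\delta)^2G/(1-5\delta)$. By (10), a dilute leaf contributes per unit volume at least

$$(1-4\delta)h-(1+\delta)^2(Gnf+a_-n^2)\ge(1-5\delta)e_{G'}+\delta(cn^3-8a_-n^2).$$

The last bracket is at least $-16a_-^2n/c$. Hence

$$(\psi,H\psi)\ge(1-5\delta)\,\mathbb E\sum_{\rm dilute}\ell^3e_{G'}(n,f)-(1+16/c)\,\delta a_-^2N_1-CL^{-2},\tag{16}$$

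where $\mathbb E$ averages over the grid shift and over configurations with weight $|\psi|^2$.

For each configuration the sum is at least $\mathcal E_{G'}(N)$, by (4). Letting $L\to\infty$ and using (5) proves the first inequality in (8).

### C. Upper bound

Consider one phase $(n,f)$, with $n$ small, in a cube of side $L\to\infty$. Put $M=\lfloor nL^3\rfloor$ and $J=\lfloor fL^3\rfloor$.

For the bosons we use a three-body Jastrow state, as in [12]. Choose $\varphi$ with $q(\varphi)\le(1+\delta/2)K_3$. After approximation, symmetrization and truncation, we may assume that $\varphi$ is Lipschitz and symmetric, that $0\le\varphi\le1$, and that $\varphi=1$ whenever two of its atoms are more than some distance $D$ apart. Let $\theta$ be a normalized function on the cube that is constant except in a boundary layer of unit width, where it falls to zero. Set

$$\Psi_M=\prod_i\theta(x_i)\prod_{i<j<k}\varphi(x_i,x_j,x_k).$$

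If one atom is more than $D$ from all the others, every factor $\varphi$ containing it equals 1. Integrating over that atom gives, for $M'\le M$,

$$(1-Cn)\|\Psi_{M'-1}\|^2\le\|\Psi_{M'}\|^2\le\|\Psi_{M'-1}\|^2.\tag{17}$$

Here and below $C$ may depend on $\varphi$.

Each term in the energy singles out at most five atoms. Bound the other Jastrow factors containing those atoms by 1, integrate over those atoms, and use (17). The normalized contributions are as follows.

- Terms involving a single triple give at most $\binom M3\|\theta\|_\infty^4\,q(\varphi)(1+Cn)$.
- Products of gradients from two different overlapping triples involve four or five nearby atoms. They give at most $Cn^4L^3$.
- The terms $|\nabla\theta|^2$ give $O(L^2)$. Their cross terms with $\nabla\varphi$ are $o(L^3)$, by the Cauchy-Schwarz inequality.
- The expectation of $U(x_1-x_2)$ is $L^{-3}(1+O(n)+o(1))$. For the lower estimate, needed when $a<0$, restrict $x_1$ to be more than $D+R$ from $x_3,\dots,x_M$.

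For small $n$ and $|a|$, the limiting boson energy per volume is therefore at most

$$an^2+(1+\delta/2)cn^3+C(|a|+n)n^3\le an^2+(1+\delta)cn^3.$$

For the fermions put $L'=L+2R+2$. Choose a smooth cutoff $\omega$, equal to 1 within distance $R$ of the cube, with $\sum_{m\in\mathbb Z^3}\omega(y+L'm)^2=1$ and $\int|\nabla\omega|^2=O(L^2)$. The orbitals $L'^{-3/2}\omega(y)e^{ip\cdot y}$, with $p\in(2\pi/L')\mathbb Z^3$, are orthonormal.

Fill the lowest $J$ of these states, counting spin. Their kinetic energy is $\frac35Af^{5/3}L^3+o(L^3)$. Their density equals $J/L'^3$ wherever a boson can feel it, so the attractive energy is exactly $-GMJ/L'^3$.

With $G''=G/(1+2\delta)$, the total energy per volume is thus at most

$$e_G+\delta cn^3\le(1+2\delta)e_{G''}+\delta(2a_-n^2-cn^3)\le(1+2\delta)e_{G''}+\delta a_-^2n/c.$$

Now take phases that nearly attain $\mathcal E_{G''}(N)$, and discard those with $e_{G''}\ge0$. By (6), the others have $n\le C(|a|+G^5)$, so the construction applies for small $g_0$. Place them far apart in cubes of volumes $sv_\alpha$, and send unused atoms to infinity. Using (5), we get $\lim E(sN)/s\le(1-2\delta)\mathcal E_{G''}(N)$. This completes the proof of the theorem. ∎

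### D. Threshold, bound states and densities

*Proof of Corollary 1.* Let $G_c=(25A^3ca)^{1/5}$. By (6), $\mathcal E_G=0$ for $G\le G_c$, while $\mathcal E_G(N)<0$ for $G>G_c$ and $N_1,N_2>0$.

For small $a>0$, the theorem gives $H\ge0$ for all $N$ at $G=G_c/(1+\delta)$. It gives negative energies at $G=G_c/(1-2\delta)$. Since $H$ decreases with $G$, the threshold lies between these values. For $a=0$ the upper bound is negative for all small $G$, and monotonicity covers larger $G$. ∎

*Proof of Corollary 2.* We have $\mathcal E_G(N)\ge-\varepsilon_*N_1$, with equality if $N_2/N_1\ge f_*/n_*$. At fixed $a$, changing $G$ by a factor $1+O(\delta)$ changes the quantities (7) by such factors. Part 1 now follows from (8).

For part 2, let $\sigma\to0$ slowly enough that some $N$ satisfies $E(N)<-(1-\sigma)\varepsilon_*N_1$. Choose such an $N$ with $N_1+N_2$ minimal. Every splitting $N=N'+N''$ into nonempty clusters then obeys

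$$E(N')+E(N'')\ge-(1-\sigma)\varepsilon_*N_1>E(N).$$

The HVZ theorem [16] states that, after removal of the centre of mass, the essential spectrum begins at $\min[E(N')+E(N'')]$. So $E(N)$ is an isolated eigenvalue.

For part 3, note that $e_G/(n\varepsilon_*)$ is a function of $n/n_*$ and $f/f_*$ that depends only on $\lambda$. By (6) and (7), it is at least $-1+\gamma$ outside the window $1\pm\xi$, for some $\gamma\in(0,1)$. Also $e_{G'}=(1-t)e_G+te_{2G}$ with $t=O(\delta)$, and $e_{2G}\ge-C\varepsilon_*n$.

Let $p$ be the expected fraction of bosons that are not in a dilute leaf with densities in the window. By (16), the energy per boson is at least $-\varepsilon_*[1-\gamma p+O(\delta)]$. Hence $\gamma p\le O(\delta)+o(1)$, and $\delta$ is arbitrary. ∎

The binding is collective. For $a\ge0$, Sobolev's inequality applied to each atom of one species gives $H\ge0$ whenever $G\min(N_1,N_2)$ is below a fixed constant. A ball therefore contains at least of order $1/G$ atoms of each kind.

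### E. The LHY term and the $^7$Li-$^6$Li mixture

For $a_1>0$, the full functional of [5] is

$$\mathcal F=\int\Big[\tfrac12|\nabla u|^2+\tfrac w8|\nabla v|^2+e_G(|u|^2,|v|^2)+b|u|^5\Big],\qquad b=\tfrac{256\sqrt\pi}{15}a_1^{5/2},$$

with $\int|u|^2=N_1$ and $\int|v|^2=N_2$. It is negative for some state and some atom numbers exactly when

$$\beta>b+2\sqrt{ac}.\tag{18}$$

Necessity follows from (6), and sufficiency from a large flat-topped trial state. Near the threshold of Corollary 1 we have $b/\beta=O(G^{10})$, so the LHY term is negligible there.

According to [5], the LHY term can also stop collapse when $K_3=0$. This is not so. Put $c=0$ and consider

$$u_t(x)=t\,u(tx),\qquad v_t(x)=t^{3/2}v(tx),\qquad t\ge1.$$

The fermion number is unchanged, and the boson number is $N_1/t$. The released bosons can be spread far away at arbitrarily small cost. With $S=\int(\frac12|\nabla u|^2+a|u|^4)>0$, direct substitution gives

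$$\mathcal F[u_t,v_t]=tS+t^2\big(\mathcal F[u,v]-S\big).\tag{19}$$

If $\mathcal F[u,v]\le0$, this decreases monotonically to $-\infty$. A ball held by the LHY term alone is thus at best metastable, with positive energy. A Gaussian ansatz misses this collapse because it keeps all bosons in one cloud.

For $^7$Li-$^6$Li we have $w=7/6$ and $\nu=2$, and (9) reads $|a_{12}|_c\simeq0.396\,(m_1K_3a_1/\hbar)^{1/5}$. Take $K_3=10^{-38}\,\mathrm{m^6/s}$ and $a_1=100a_0$, where $a_0$ is the Bohr radius. Then (9) gives $169a_0$ and (18) gives $193a_0$. Both are consistent with the balls found at $|a_{12}|=200a_0$ in Figs. 3(c,d) of [5].

Those parameters have $k_F|a_{12}|\approx2$, however, and are not dilute. At the same $K_3$ and $a_1=a_0$, formula (9) gives $67a_0$, with $k_F|a_{12}|\approx0.04$.

## IV. Summary and Discussion

We have shown that the boson-fermion quantum ball exists as a bound state of a short-range many-body Hamiltonian. At weak coupling its threshold is given by (9), and its binding energy and densities by (7). The ball is then dilute, with $n_*\propto G^5$, $f_*\propto G^9$ and $k_F|a_{12}|\propto G^4$. The lower bound holds for all wave functions, so pairing, density waves and clustering cannot change these results at leading order. Of the two stabilizing mechanisms proposed in [5], the three-boson repulsion is confirmed, while the LHY term alone is insufficient.

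The theorem assumes weak two-body potentials of one sign, and we have not computed $g_0$. It does not describe the deep molecular levels of real atoms or the resulting three-body loss. The surface energy and the smallest atom number that binds also remain to be derived from (1).

## References

[1] A. Bulgac, Phys. Rev. Lett. **89**, 050402 (2002).

[2] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[3] C. R. Cabrera *et al.*, Science **359**, 301 (2018); G. Semeghini *et al.*, Phys. Rev. Lett. **120**, 235301 (2018).

[4] B. J. DeSalvo, K. Patel, J. Johansen and C. Chin, Phys. Rev. Lett. **119**, 233401 (2017).

[5] S. K. Adhikari, Laser Phys. Lett. **15**, 095501 (2018); arXiv:1805.10331.

[6] D. Rakshit, T. Karpiuk, M. Brewczyk and M. Gajda, SciPost Phys. **6**, 079 (2019).

[7] X. Cui, Phys. Rev. A **98**, 023630 (2018).

[8] J.-B. Wang, J.-S. Pan, X. Cui and W. Yi, arXiv:2004.05737.

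[9] M. Lewkowicz, M. Brewczyk, M. Gajda and T. Karpiuk, arXiv:2602.19925.

[10] S. Foster, O. Bleu, J. Levinsen and M. M. Parish, arXiv:2601.12777.

[11] P. T. Nam, J. Ricaud and A. Triay, J. Math. Phys. **63**, 071903 (2022); see also S. Tan, Phys. Rev. A **78**, 013636 (2008).

[12] F. L. A. Visconti, *Ground state energy of the low density Bose gas with two-body and three-body interactions*; L. Junge and F. L. A. Visconti, *Ground state energy of a dilute Bose gas with three-body hard-core interactions* (arXiv preprints, 2024).

[13] E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998).

[14] J. G. Conlon, E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **116**, 417 (1988).

[15] D. Lundholm and J. P. Solovej, Commun. Math. Phys. **322**, 883 (2013); P. T. Nam, J. Funct. Anal. **274**, 1739 (2018). There the cubes are adapted to the one-body density.

[16] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Sec. XIII.5; W. Hunziker and I. M. Sigal, J. Math. Phys. **41**, 3448 (2000).
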